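\documentclass[11pt]{amsart}
\usepackage{amsmath, amssymb, times}
\usepackage[T1]{fontenc}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathcal R}
\newcommand{\U}{\mathcal U}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\cstar}{$\mathrm{C}^*$}

\title{Enforcing the hyperfinite II$_1$ factor with the tensor flip}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give an elementary proof of Goldbring's theorem that the hyperfinite II$_1$ factor $\R$ is enforceable exactly when the Connes Embedding Problem has a positive solution, and that $\R$ is always enforceable among embeddable algebras. The proof is one explicit strategy, based on the flip unitary of $M_d\otimes M_d$. It uses neither the theory of model-theoretic forcing nor the Murray--von Neumann uniqueness theorem. The same strategy works for strongly self-absorbing \cstar-algebras.
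\end{abstract}
\maketitle

\tableofcontents

\section{Introduction}

Building models by games is a classical method \cite{hodges} which Goldbring \cite{G} brought to operator algebras. In the version for tracial von Neumann algebras, two players, $\forall$ and $\exists$, alternately place finitely many open constraints on the moments of a sequence of generators, keeping the constraints consistent. After infinitely many rounds they have described an algebra. A property is \emph{enforceable} if $\exists$ can guarantee that this algebra has it, and an algebra is enforceable if $\exists$ can guarantee a copy of it.

The main theorem of \cite{G}, Theorem 5.2 there, says that four statements are equivalent: the Connes Embedding Problem (CEP) has a positive solution; hyperfiniteness is enforceable; the hyperfinite II$_1$ factor $\R$ is enforceable; embeddability into an ultrapower of $\R$ is enforceable. Behind it lies an unconditional result \cite[Theorem 5.1]{G}: if the players may only use constraints that can be met in an ultrapower of $\R$, then $\R$ is enforceable. We prove both theorems from the definitions. CEP is now known to have a negative solution \cite{mip}, but we make no use of this.

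Two proofs that $\R$ is enforceable are given in \cite{G}. The first goes through finite-generic structures, existentially closed factors and prime models. The second, and shorter, enforces being a II$_1$ factor and being hyperfinite separately, combines the strategies by the Conjunction Lemma, and identifies the outcome by the theorem of Murray and von Neumann \cite{mvn} that there is only one separable hyperfinite II$_1$ factor. The second proof, which is also the one described in \cite{tour} and \cite[Section 3]{resembling}, is the simplest earlier one that we know of. It leaves the construction of the isomorphism with $\R$ to the uniqueness theorem, whose proof perturbs finite-dimensional subalgebras into an increasing chain of matrix algebras.

Our observation is that $\exists$ can have such a chain for free. Suppose that she has realized the constraints so far in a matrix algebra $A$, and that the reply of $\forall$ is realized in an unrelated matrix algebra $B$. She does not try to fit $A$ inside $B$, but passes to $A\otimes B$. If her last move recorded the equations of the flip of $A\otimes A$, then an explicit unitary of $A\otimes B$ carries the new realization close to the old one. The realizations therefore converge in an infinite tensor product of matrix algebras. When the sizes are powers of $2$, this product is $\R$ by definition. In particular, we never have to prove that an algebra is a factor, compare projections, perturb matrix units or combine strategies.

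The ingredients have a history. The flip is a basic tool in the work of Connes \cite{connes}, Effros and Rosenberg \cite{ER}, and Toms and Winter \cite{TW}. It is combined with Fra\"iss\'e limits in \cite{ghasemi}, and it appears in \cite{G} for a different purpose, the study of tensor square roots. Our Lemma \ref{flip} is a relative of the fact that good matrix models of a hyperfinite algebra are almost unitarily conjugate (see \cite{jung}). Passing to a limit with summable errors is the familiar approximate intertwining argument, and winning such games by amalgamation is a theme of \cite{kubis}. The easy implication, from enforceability back to CEP, follows \cite[Section 2.3]{G}. What we have not found elsewhere is the use of the flip as the move of $\exists$.

Section 2 defines the game and proves the flip lemma. Section 3.1 gives the strategy and deduces the main theorem. Section 3.2, which is not needed for the main theorem, adapts the strategy to \cstar-algebras. The results of \cite{G} on the pseudoarc and the dichotomy theorem are separate, and we do not treat them.

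\subsection{Preliminaries and conventions}
A tracial von Neumann algebra comes with a faithful normal tracial state $\tau$ and the norm $\|x\|_2=\tau(x^*x)^{1/2}$. Embeddings preserve the unit and the trace. \emph{All tuples, finite or infinite, consist of contractions.} The \emph{moments} of a tuple $a$ are the numbers $\tau(v(a))$, where $v$ is a word in the variables and their adjoints. They determine the von Neumann algebra generated by $a$ up to a trace-preserving isomorphism. If $v$ has length $\ell$, then moving each entry of $a$ by at most $\epsilon$ in $\|\cdot\|_2$ changes $\tau(v(a))$ by at most $\ell\epsilon$.

For $k\geq1$, put $\R_k:=M_2(\mathbb C)^{\otimes k}$, and regard $\R_k$ as a subalgebra of $\R_k\otimes\R_l=\R_{k+l}$ via $x\mapsto x\otimes1$. Then $\R$ is the von Neumann algebra generated by $\bigcup_k\R_k$ in the representation given by the trace. Its unit ball is $\|\cdot\|_2$-complete, and the contractions of $\bigcup_k\R_k$ are $\|\cdot\|_2$-dense in that ball by Kaplansky's theorem.

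Fix a nonprincipal ultrafilter $\U$ on $\mathbb N$. CEP asks whether every separable tracial von Neumann algebra embeds into the tracial ultrapower $\R^\U$.\footnote{As is well known, a separable tracial von Neumann algebra embeds into a separable II$_1$ factor, for instance its free product with $L(\mathbb F_2)$. Restricting to II$_1$ factors therefore changes neither CEP nor the legal moves of the game.}

\section{Games and the flip}

\subsection{Setting up the game}
Fix symbols $c_1,c_2,\ldots$, called \emph{constants}. A tuple $a$ interprets $c_i$ as $a_i$. A \emph{condition} is a finite set of inequalities $\varphi<r$, each $\varphi$ a continuous real function of finitely many moments of the constants, that is satisfied by some tuple in some tracial von Neumann algebra. For example, a condition may contain $\|P(c)\|_2<\delta$, where $P$ is a $*$-polynomial. Whether a tuple satisfies a condition depends only on its moments. Moreover, conditions are \emph{open}: if $a$ satisfies $p$, then so does every tuple sufficiently $\|\cdot\|_2$-close to $a$.

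In round $n=0,1,2,\ldots$ of the game, $\forall$ plays a condition $p_{2n}$ and then $\exists$ plays a condition $p_{2n+1}$, subject to $p_0\subseteq p_1\subseteq p_2\subseteq\cdots$. The play is \emph{definitive} if some infinite tuple satisfies every $p_n$ and all such tuples have the same moments. The von Neumann algebra generated by such a tuple is then the \emph{compiled algebra}. The \emph{embeddable game} is the same game, played only with conditions that can be satisfied in $\R^\U$.

\begin{df}
A property is \emph{enforceable} if $\exists$ has a strategy under which every play is definitive and the compiled algebra has the property. An algebra $M$ is \emph{enforceable} if being isomorphic to $M$ is enforceable.
\end{df}

\begin{lemma}\label{matricial}
A condition that can be satisfied in $\R^\U$ can be satisfied in some $\R_k$.
\end{lemma}

\begin{proof}
Lift a finite tuple satisfying the condition to a sequence of tuples in $\R$. Their moments converge along $\U$ to those of the given tuple, so one of them satisfies the condition. By openness and density, so does a tuple in some $\R_k$.
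\end{proof}

\subsection{The flip lemma}
The next lemma supplies all the moves of $\exists$.

\begin{lemma}\label{flip}
Let $a=(a_1,\ldots,a_m)$ be a tuple in $A=M_d(\mathbb C)$ whose entries include the standard matrix units, and let $\epsilon>0$. There is a condition $q(a,\epsilon)$, satisfied by $a$, with the following property. Whenever $(b_1,\ldots,b_m)$ satisfies $q(a,\epsilon)$ in a tracial von Neumann algebra $B$, there is a unitary $u\in A\otimes B$ such that
\[
\|u(1\otimes b_i)u^*-a_i\otimes1\|_2<\epsilon\qquad(i\leq m).
\]
\end{lemma}

\begin{proof}
Let $x_{rs}$ be a constant that $a$ interprets as the matrix unit $e_{rs}$. Form the $d\times d$ matrices of $*$-polynomials
\[
V:=\sum_{r,s}e_{rs}\otimes x_{sr},\qquad W:=\tfrac12(V+V^*).
\]
At $a$, both evaluate to the flip $F\colon\xi\otimes\eta\mapsto\eta\otimes\xi$. This is a self-adjoint unitary with $F(1\otimes y)=(y\otimes1)F$ for all $y\in A$. Hence the matrices
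\begin{equation}\label{relations}
1-W^2\qquad\text{and}\qquad W(1\otimes c_i)-(a_i\otimes1)W\quad(i\leq m)
\end{equation}
vanish at $a$. Let $q(a,\epsilon)$ say that every entry $P$ of these matrices has $\|P\|_2<\epsilon/(3\sqrt d)$.

Suppose that $b$ satisfies $q(a,\epsilon)$ in $B$. Since $\|X\|_2^2=\frac1d\sum_{r,s}\|X_{rs}\|_2^2$ for $X\in A\otimes B$, each matrix in \eqref{relations} has $2$-norm less than $\epsilon/3$ at $b$. The element $w:=W(b)$ is self-adjoint, so $u:=\sgn(w)$ is a unitary, where $\sgn(0):=1$. From $|\sgn(t)-t|\leq|1-t^2|$ we get $\|u-w\|_2<\epsilon/3$. Therefore
\[
\|u(1\otimes b_i)-(a_i\otimes1)u\|_2\leq2\|u-w\|_2+\|w(1\otimes b_i)-(a_i\otimes1)w\|_2<\epsilon.\qedhere
\]
\end{proof}

\section{Enforceable algebras and embedding problems}

\subsection{II$_1$ factors}
We begin with the unconditional result, \cite[Theorem 5.1]{G}.

\begin{thm}\label{enforceR}
$\R$ is enforceable in the embeddable game.
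\end{thm}

\begin{proof}
\emph{The strategy.} In round $n$, after $\forall$ has played $p_{2n}$, player $\exists$ chooses an algebra $A_n=\R_{k_n}$, a tuple $a^n$ in $A_n$ of some finite length $m_n$, and $\epsilon_n>0$, such that:
\begin{enumerate}
\item[(a)] the entries of $a^n$ include the matrix units of $A_n$ and are $2^{-n}$-dense in the unit ball of $A_n$ for $\|\cdot\|_2$;
\item[(b)] every $m_n$-tuple $z$ in $\R$ with $\max_i\|z_i-a^n_i\|_2\leq2\epsilon_n$ satisfies $p_{2n}$;
\item[(c)] if $n>0$, then $k_n>k_{n-1}$, $m_n>m_{n-1}$, $\epsilon_n\leq\epsilon_{n-1}/2$, and
\[
\|a^n_i-a^{n-1}_i\|_2<\epsilon_{n-1}\qquad(i\leq m_{n-1}).
\]
\end{enumerate}
She then plays
\[
p_{2n+1}:=p_{2n}\cup q(a^n,\epsilon_n).
\]
This move is legal because $a^n$ satisfies it.

To make these choices, she uses Lemma \ref{matricial} to find a finite tuple $b$ in some $\R_l$ satisfying $p_{2n}$. If $n=0$, she sets $A_0:=\R_l$ and $b':=b$. If $n>0$, she pads $b$ with zeros so that its length exceeds $m_{n-1}$, and sets $A_n:=A_{n-1}\otimes\R_l$. As $p_{2n}$ contains $q(a^{n-1},\epsilon_{n-1})$, Lemma \ref{flip} gives a unitary $u\in A_n$ such that $b':=u(1\otimes b)u^*$ has $\|b'_i-a^{n-1}_i\|_2<\epsilon_{n-1}$ for $i\leq m_{n-1}$. In both cases $b'$ has the same moments as $b$, so it satisfies $p_{2n}$. Since the unit ball of $A_n$ is compact, she can append finitely many entries to $b'$ to obtain a tuple $a^n$ as in (a). Since $p_{2n}$ is open, any small enough $\epsilon_n$ now gives (b) and (c).

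\emph{The outcome.} By (c), each limit $z_i:=\lim_na^n_i$ exists in the unit ball of $\R$, and
\[
\|z_i-a^n_i\|_2\leq\sum_{j\geq n}\epsilon_j\leq2\epsilon_n\qquad(i\leq m_n).
\]
By (b), the tuple $z=(z_1,z_2,\ldots)$ satisfies every condition played. By (a), every contraction in $A_n$ is within $2^{-n}+2\epsilon_n$ of some $z_i$. The $A_n$ increase to $\bigcup_k\R_k$, so $z$ is dense in the unit ball of $\R$.

Finally, let $y$ be any tuple that satisfies every condition played. It satisfies $q(a^n,\epsilon_n)$, so Lemma \ref{flip} gives $|\tau(v(y))-\tau(v(a^n))|\leq\ell\epsilon_n$ for each word $v$ of length $\ell$ in the first $m_n$ variables. Letting $n\to\infty$ shows that $y$ and $z$ have the same moments. Thus the play is definitive, and the compiled algebra is the one generated by $z$, namely $\R$.
\end{proof}

We can now prove the main theorem, \cite[Theorem 5.2]{G}. Enforceability here refers to the unrestricted game. Item (2) is written $\sigma^{T^f}_{\operatorname{hyp}}=0$ in \cite{G}. As usual, \emph{hyperfinite} means that every finite subset lies arbitrarily $\|\cdot\|_2$-close to a finite-dimensional unital $*$-subalgebra.

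\begin{thm}\label{CEP}
The following are equivalent:
\begin{enumerate}
\item Every separable tracial von Neumann algebra embeds into $\R^\U$.
\item Hyperfiniteness is enforceable.
\item $\R$ is enforceable.
\item Embeddability into $\R^\U$ is enforceable.
\end{enumerate}
\end{thm}

\begin{proof}
A finite tuple generates a separable algebra, so under (1) the game coincides with the embeddable game. Thus (1) implies (3) by Theorem \ref{enforceR}. Clearly (3) implies (2) and (4).

Assume (2) or (4). We claim that every condition $p$ can be satisfied in $\R^\U$. Let $\forall$ open with $p$ and let $\exists$ follow her strategy, so that $p$ is satisfied in the compiled algebra. Under (4) the claim follows at once. Under (2), applying a conditional expectation and using openness, we can satisfy $p$ in a finite-dimensional algebra $\bigoplus_jM_{d_j}(\mathbb C)$. Let $t_j$ be the trace of the unit of the $j$th summand. Map this algebra to $\R_k$ by repeating the $j$th block $\lfloor2^kt_j/d_j\rfloor$ times along the diagonal and filling up with zeros. These $*$-homomorphisms preserve the trace in the limit $k\to\infty$, so they induce an embedding into $\R^\U$. This proves the claim.

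Now let $M$ be a separable tracial von Neumann algebra, generated by a tuple $y=(y_1,y_2,\ldots)$. By the claim and Lemma \ref{matricial}, for each $n\geq1$ there is a tuple $b^n$ in $\R$ with $|\tau(v(b^n))-\tau(v(y))|<1/n$ for all words $v$ of length at most $n$ in the first $n$ variables. Padded with zeros, the $b^n$ define a tuple in $\R^\U$ with the same moments as $y$. Hence $M$ embeds into $\R^\U$, which is (1).
\end{proof}

\begin{rmk}
The proofs do not depend on the precise syntax of the game.
\begin{enumerate}
\item We have allowed $\forall$ all the conditions used in \cite{G}, while $\exists$ only adds inequalities $\|P\|_2<\delta$ in which $P$ vanishes at her current tuple. If rational data are required, she decreases $\delta$ to a rational number and plays $\|P'\|_2<\delta/2$ instead, where $P'$ has coefficients in $\mathbb Q(i)$ and is uniformly closer than $\delta/2$ to $P$ on contractions. Conversely, conditions on $2$-norms of such polynomials suffice for the opening moves of $\forall$ in Theorem \ref{CEP}, since moments are recovered from $2$-norms by polarization.
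\item One may prefer to have infinitely many constants for each operator norm ball of integer radius. In that case, replace $3$ by $1+2\rho$ in the proof of Lemma \ref{flip}, where $\rho$ is the largest radius involved, and ask in (a) for density in each of the first $n+1$ balls. The Lipschitz constant of a word then also depends on the radii of its variables. Nothing else changes.
\end{enumerate}
\end{rmk}

\subsection{Unital \cstar-algebras}
In the game for unital \cstar-algebras, the norms $\|P(a)\|$ of $*$-polynomials take the place of moments, and the compiled algebra is the unital \cstar-algebra generated by a tuple satisfying the play. Below, ultraproducts are \cstar-algebraic and tensor products are minimal.

Let $D\not\cong\mathbb C$ be a separable unital \cstar-algebra that is \emph{strongly self-absorbing}: some isomorphism $D\to D\otimes D$ is approximately unitarily equivalent to $x\mapsto x\otimes1$. We use the following from \cite[Proposition 1.5, Theorem 1.6 and Corollary 1.11]{TW}.

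\begin{fact}\label{ssa}
$D$ is nuclear, $D\cong D^{\otimes k}\cong D^{\otimes\infty}$ for all $k\geq1$, and there are unitaries $v_n\in D\otimes D$ with $\|v_n(1\otimes x)v_n^*-x\otimes1\|\to0$ for all $x\in D$.
\end{fact}

\begin{lemma}\label{cflip}
Let $a=(a_1,\ldots,a_m)$ be a tuple in $A\cong D$, and let $0<\epsilon<1$. There is a condition $q(a,\epsilon)$, satisfied by a tuple in $A$ extending $a$, with the following property. Whenever $b$ satisfies $q(a,\epsilon)$ in a unital \cstar-algebra $B$, there is a unitary $u\in A\otimes B$ with $\|u(1\otimes b_i)u^*-a_i\otimes1\|<\epsilon$ for $i\leq m$.
\end{lemma}

\begin{proof}
Approximate a suitable unitary from Fact \ref{ssa} by a finite sum $\sum_js_j\otimes t_j$, with the $t_j$ contractions. Put $a':=(a,t)$ and $W:=\sum_js_j\otimes c_{m+j}$. We may arrange that
\[
1-W^*W,\qquad1-WW^*,\qquad W(1\otimes c_i)-(a_i\otimes1)W\quad(i\leq m)
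\]
all have norm less than $\epsilon/3$ at $a'$.

Some condition satisfied by $a'$ implies these same bounds. Otherwise there are tuples $b^n$ in algebras $B_n$, each violating one of the bounds, with $\|P(b^n)\|\to\|P(a')\|$ for every $*$-polynomial $P$. Then $a'\mapsto(1\otimes b^n)_n$ defines a unital $*$-homomorphism from $E:=\mathrm C^*(1,a')$ to $\prod_\U(A\otimes B_n)$ whose range commutes with the diagonal copy of $A$. As $A$ is nuclear, we obtain a $*$-homomorphism on $A\otimes E\subseteq A\otimes A$. It is contractive, so $\U$-almost every $b^n$ obeys all the bounds, a contradiction.

Let $q(a,\epsilon)$ be such a condition. If $b$ satisfies it, then $w:=W(b)$ is invertible, and the unitary $u:=w|w|^{-1}$ has $\|u-w\|\leq\|1-w^*w\|<\epsilon/3$. The last line of the proof of Lemma \ref{flip} now applies in the operator norm.
\end{proof}

We recover \cite[Theorem 5.4]{G}, whose original proof uses finite-generic structures.

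\begin{thm}
$D$ is enforceable in the game played with conditions that can be satisfied in $D^\U$.
\end{thm}

\begin{proof}
Follow the proofs of Lemma \ref{matricial} and Theorem \ref{enforceR}, with $D^{\otimes k}$ for $\R_k$, with $D^{\otimes\infty}\cong D$ for $\R$, with the operator norm for $\|\cdot\|_2$, and with Lemma \ref{cflip} for Lemma \ref{flip}. Take $\epsilon_0<1$. The move $p_{2n+1}$ is legal because an extension of $a^n$ satisfies it. Two further changes are needed.

First, fix a sequence $(x_j)_{j\geq1}$ that is dense in the unit ball of $D^{\otimes\infty}$ and has $x_j\in D^{\otimes j}$. Replace (a) by the requirement that $x_1,\ldots,x_n$ occur in $a^n$, which is possible as $k_n>n$. Each $x_j$ is then within $2\epsilon_n$ of an entry of $z$ for every $n\geq j$, so $z$ is again dense in the unit ball.

Second, to see that the play is definitive, use $\|P(y)\|$ in place of $\tau(v(y))$. This quantity is also Lipschitz on contractions and unchanged under $y\mapsto u(1\otimes y)u^*$, so $\|P(y)\|=\lim_n\|P(a^n)\|=\|P(z)\|$.
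\end{proof}

\end{document}
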